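# Tails of diffusing diffusivity from optimal paths: a uniform formula and the range of validity of superstatistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian yet non-Gaussian diffusion is recognised by the tails of the displacement distribution. For diffusing diffusivity (DD) dynamics these tails have been calculated when the stationary diffusivity is Gamma distributed. For the generalised Gamma law $\propto D^{\nu-1}\exp(-D^\eta)$ they have instead been borrowed from superstatistics, or generalised grey Brownian motion (ggBM). Here we prove a formula for the DD propagator for all $\nu,\eta>0$. It contains only one-dimensional integrals, and its relative error vanishes as $x^2/t\to\infty$, uniformly over bounded times. The formula shows that at a fixed time the DD and ggBM tails are asymptotically equal if and only if $\eta<1/2$. For $\eta>1/2$ the short time equivalence of the two models ends at $|x|$ of order $t^{(\eta-2)/(4\eta-2)}$. For $\eta>1$ even the tail exponent differs: at every $t>0$ it equals $2-1/\eta$ rather than the superstatistical value $2\eta/(\eta+1)$. We obtain this tail with all its constants, together with the crossover between the two exponents.

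## 1. Introduction

A tracer with constant diffusivity $D$ has the mean squared displacement $2Dt$ and a Gaussian probability density function (PDF),

$$G(x|A)=\frac{1}{\sqrt{4\pi A}}\exp\left(-\frac{x^2}{4A}\right),\qquad A=Dt. \tag{1}$$

In many soft and biological materials the linear law survives while the PDF develops exponential or stretched Gaussian tails [1, 2]. A common explanation is that $D$ is random. In superstatistics [3] and generalised grey Brownian motion (ggBM) [4], each particle keeps one value of $D$. In diffusing diffusivity (DD) models, $D$ evolves along the trajectory [5–8].

Sposini, Chechkin, Seno, Pagnini and Metzler [9] constructed a DD model whose stationary diffusivity follows an arbitrary generalised Gamma law. They found that it reduces to ggBM at short times, and they used the stretched Gaussian tail of ggBM for the DD process. This equivalence has become part of the standard account of the subject [10].

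The reduction is correct when $t\to0$ at fixed $x/\sqrt t$. The tails, however, come from rare, large diffusivities, and in a nonlinear model these do not relax on the typical correlation time. Here we determine the DD propagator throughout the tail region, including its prefactor, and find exactly where it can be replaced by that of ggBM.

Section 2 reviews earlier work, and section 3 defines the two models. Section 4 constructs the optimal history of the diffusivity and derives the uniform formula. Section 5 compares the models at short times and in the far tails, and section 6 concludes. The estimates that complete the proofs are given in the Appendices.

## 2. Approaches to non-Gaussian tails: superstatistics, solvable models and optimal paths

In superstatistics the tail follows from a one-dimensional Laplace integral. A diffusivity distribution decaying like $\exp(-D^\eta)$ gives a PDF decaying with the stretching exponent $2\eta/(\eta+1)$ [5, 9].

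Going beyond this approximation has relied on exact solvability. For $\eta=1$ the diffusivity is a squared Ornstein–Uhlenbeck or Cox–Ingersoll–Ross process, and the characteristic function is explicit [6–8]. Lanoiselée and Grebenkov [8] derived the finite time tail $|x|^{\nu-1}e^{-k|x|}$ for integer shape parameter $\nu$, and they anticipated the same form for all $\nu$. Gulisashvili and Stein [11] proved sharp density asymptotics for the related Heston and Stein–Stein models with a fixed initial variance. For $\eta\neq1$ no such transform is available, and we know of no earlier determination of the finite time tail.

Tails of other mechanisms have been obtained from large deviation theory, for instance for continuous time random walks [12] and switching diffusion [13]. Optimal paths also describe the long time large deviations of time-integrated Langevin processes [14]. Rigorous results on the logarithmic scale were obtained by Bazhba et al [15].

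Our method draws on several established ideas. Tail problems were rescaled into weak noise problems in [16, 17], and Laplace's method for path integrals is classical [18, 19]. We change measure with a positive solution of a Sturm–Liouville equation, as Pitman and Yor did for Bessel processes [20], and we compute a determinant by the Gelfand–Yaglom method [21].

The classical Laplace theorems concern a fixed time interval, whereas for $\eta>1$ our rescaled interval grows without bound. We control this limit through the convexity of the action in $D$ and a logarithmic Sobolev inequality [22]. That inequality has been used for finite-dimensional Laplace approximations in statistics [23].

## 3. Two models with generalised Gamma diffusivity

Let $D_\star$ be the diffusivity scale and $\sigma$ the noise amplitude of [9]. We measure diffusivity in units of $D_\star$, time in units of $D_\star/\sigma^2$ and length in units of $D_\star/\sigma$. The stationary distribution is then

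$$p_D(D)=\frac{\eta}{\Gamma(\nu/\eta)}D^{\nu-1}e^{-D^\eta},\qquad \nu,\eta>0. \tag{2}$$

In [9] one sets $D=Y^2$, where $Y$ has unit noise and drift $(2\nu-1-2\eta|Y|^{2\eta})/(2Y)$. In Itô form,

$$dD=2(\nu-\eta D^\eta)\,dt+2\sqrt D\,dW. \tag{3}$$

For $\nu<1$ the origin is reached and reflects instantaneously. Throughout, $D(0)$ is drawn from (2).

The position is driven by an independent white noise of amplitude $\sqrt{2D(t)}$ in the DD model and $\sqrt{2D(0)}$ in ggBM. Hence

$$f_{\rm DD}(x,t)=\langle G(x|A)\rangle,\quad A=\int_0^tD(t')\,dt',\qquad f_{\rm ggBM}(x,t)=\langle G(x|tD(0))\rangle. \tag{4}$$

We write $\sim$ when a ratio tends to one, and $\asymp$ when it stays between positive constants. Define

$$\Lambda_0=\left(\frac{x^2}{4\eta t}\right)^{1/(\eta+1)},\qquad \varepsilon_0=t\Lambda_0^{\eta-1}. \tag{5}$$

With $D(0)=\Lambda_0r$, the exponent in the ggBM integral is $-\Lambda_0^\eta(r^\eta+\eta/r)$. Laplace's method at $r=1$ gives the known tail [9],

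$$f_{\rm ggBM}(x,t)\sim\frac{\Lambda_0^{\nu-1}}{\Gamma(\nu/\eta)}\sqrt{\frac{\eta}{2(\eta+1)\varepsilon_0}}\;e^{-(1+\eta)\Lambda_0^\eta},\qquad \frac{x^2}{t}\to\infty. \tag{6}$$

Below we use the abbreviations

$$n=2\eta-1,\qquad \mu=n(\eta-1),\qquad c=\eta(\nu+\eta-1),\qquad \beta_p(r)=r^p-1-p(r-1).$$

## 4. A uniform formula for the diffusing diffusivity propagator

### 4.1. Optimal path of the diffusivity

Let $\Lambda$ be a diffusivity scale, to be fixed below, and set

$$D(t')=\Lambda Z(u)^2,\quad u=\Lambda^{\eta-1}t',\quad N=\Lambda^\eta,\quad \varepsilon=\Lambda^{\eta-1}t,\quad \xi=|x|/\Lambda, \tag{7}$$

with $Z\ge0$. Equation (3) becomes

$$d(Z^2)=\left(2\nu/N-2\eta Z^{2\eta}\right)du+2ZN^{-1/2}dW,\qquad 0\le u\le\varepsilon. \tag{8}$$

For large $N$ this is a weak noise motion in the potential $U(z)=z^{2\eta}/2$. Unless indicated otherwise, integrals over $u$ run from $0$ to $\varepsilon$.

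The initial distribution, the dynamics and the Gaussian factor in (4) together suggest the weight $e^{-NS}$, with

$$S[z]=U(z(0))+U(z(\varepsilon))+\frac12\int\left(\dot z^2+U'(z)^2\right)du+\frac{\xi^2}{4\int z^2du}. \tag{9}$$

This serves only to select a path. The derivation in section 4.3 does not assume it. A positive critical point $\varphi$ of (9) obeys

$$\ddot\varphi=U'U''(\varphi)-2\ell\varphi,\qquad \dot\varphi(0)=U'(\varphi(0)),\qquad \dot\varphi(\varepsilon)=-U'(\varphi(\varepsilon)), \tag{10}$$

where $\ell=\xi^2/(4\alpha^2)$ and $\alpha=\int\varphi^2du$.

To solve (10), let $b_*=1/n$ for $\eta>1$ and $b_*=1$ for $\eta\le1$. For $0<b<b_*$ consider

$$\dot\varphi^2=\eta^2g_b(\varphi^2),\qquad g_b(w)=w^n-1+\frac{1-w}{b}. \tag{11}$$

The function $g_b$ is positive on $[1-b,1)$ and has a simple zero at $w=1$. For $\eta>1$ positivity follows from $g_b=\beta_n(w)+(1/b-n)(1-w)$, and for $\eta\le1$ from $w^n\ge w$.

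We take the solution for which $w(u)=\varphi(u)^2$ rises from $w_0=1-b$ to $1$ and returns symmetrically to $w_0$. Differentiating (11) and using $g_b(w_0)=w_0^n$, we see that it solves (10) with $\ell=\eta^2/(2b)$. Thus $\Lambda$ is the peak diffusivity along the path, and $\Lambda(1-b)$ is its initial and final value.

The time integrals of $w^p$ along this path are

$$I_p(b)=\int w^p\,du=\frac1\eta\int_{1-b}^1\frac{w^{p-1/2}}{\sqrt{g_b(w)}}\,dw. \tag{12}$$

In particular $\varepsilon=I_0$ and $\alpha=I_1$. We define

$$\xi(b)=\eta\sqrt{\frac2b}\,I_1,\qquad \zeta(b)=I_0\,\xi^{\eta-1},\qquad s(b)=\frac{\eta}{2b}\Big[2I_1+(\eta-1)(1-b)I_0\Big]. \tag{13}$$

The last quantity equals $S[\varphi]$. To see this, put $P=\int\dot\varphi^2du$ and $V=\int U'(\varphi)^2du$. Stationarity of $S[\theta\varphi]$ at $\theta=1$ gives $2\eta w_0^\eta+P+nV=2\ell\alpha$. Integrating (11) gives $P-V=2\ell(w_0\varepsilon-\alpha)$. Inserting both into $S[\varphi]=w_0^\eta+(P+V)/2+\ell\alpha$ yields $s(b)$.

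The substitution $w=1-bv$ shows that $I_p$ is analytic at $b=0$, with

$$I_p(b)=\frac{2b}{\eta}\left[1+\left(\eta-\frac{1+p}{3}\right)b+O(b^2)\right]. \tag{14}$$

### 4.2. The displacement PDF

For given $x$ and $t$, the relations (7) fix $b$ and $\Lambda$ through

$$\zeta(b)=t|x|^{\eta-1},\qquad \Lambda=|x|/\xi(b). \tag{15}$$

For $\eta\ge1$ the function $\zeta$ is strictly increasing (Appendix A.2). It runs from $0$ to $\infty$, because $I_0$ diverges at $b_*$, so the solution is unique.

For $\eta<1$ the quantity $t|x|^{\eta-1}=t^{(\eta+1)/2}(x^2/t)^{(\eta-1)/2}$ tends to zero in the limit considered below. We then take the unique small root, which exists because $\zeta^{2/(\eta+1)}$ is analytic with a simple zero at $b=0$.

Our first and central result is the following. *For all $\nu,\eta,T>0$, as $x^2/t\to\infty$ and uniformly for $0<t\le T$,*

$$\boxed{\,f_{\rm DD}(x,t)\sim\frac{[\Lambda(1-b)]^{\nu-1}}{\Gamma(\nu/\eta)}\sqrt{\frac{1-nb}{2I_0I_1\,(\ln\zeta)'}}\;\exp\Big(-\Lambda^\eta s(b)+c\,I_{\eta-1}\Big).} \tag{16}$$

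The prime denotes $d/db$. The uniformity means that (16) covers the limit $|x|\to\infty$ at fixed time, the tails at short times, and every joint limit between them.

### 4.3. Derivation

We first obtain an exact representation, starting with $\eta\ge1$. Let $\mathbb P$ be the law of (8), and let $\mathbb P_0$ be the law of the Bessel process obtained by deleting the term $-2\eta Z^{2\eta}$. Both start from the same point, and neither explodes. Under $\mathbb P_0$, Itô's formula gives

$$dU(Z)=\frac cN Z^{2\eta-2}du+N^{-1/2}U'(Z)\,dW.$$

At the origin this is justified by applying the formula to $(Z^2+r)^\eta$ and letting $r\downarrow0$. Girsanov's theorem then yields

$$\frac{d\mathbb P}{d\mathbb P_0}=\exp\left(-N\big[U(Z)\big]_0^\varepsilon-\frac N2\int U'(Z)^2du+c\int Z^{2\eta-2}du\right). \tag{17}$$

Next write $Z=\varphi\rho$. Let $\mathbb P_1$ be the law under which $\rho$ is a Bessel process of dimension $2\nu$ run with the clock $\int_0^udu'/(Nw)$. Under $\mathbb P_1$, the process $Z$ has the additional drift $\psi Z$, where $\psi=\dot\varphi/\varphi$. We apply Girsanov's theorem again, with Itô's formula for $\psi Z^2$. Since $\dot\psi+\psi^2=\ddot\varphi/\varphi$ and $\int\psi\,du=0$,

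$$\frac{d\mathbb P_0}{d\mathbb P_1}=\exp\left(-\frac N2\big[\psi Z^2\big]_0^\varepsilon+\frac N2\int\frac{\ddot\varphi}{\varphi}Z^2du\right). \tag{18}$$

By (10), $\psi(0)=-\psi(\varepsilon)=\eta w_0^{\eta-1}$ and $\ddot\varphi/\varphi=\eta^2nw^{n-1}-2\ell$.

Two factors remain. The density of $Z(0)$ is $2\eta\Lambda^\nu z^{2\nu-1}e^{-2NU(z)}/\Gamma(\nu/\eta)$. The Gaussian in (4) is

$$G(x|A)=(4\pi\Lambda^{2-\eta}\alpha a)^{-1/2}e^{-N\ell\alpha/a},\qquad a=\overline{\rho^2},$$

where the bar denotes the time average with weight $w\,du/\alpha$.

In the product of these four factors, the terms of the exponent proportional to $N$ add up to $-N[s(b)+\mathcal B]$, with

$$\mathcal B=\frac{w_0^\eta}{2}\Big[\beta_\eta(\rho(0)^2)+\beta_\eta(\rho(\varepsilon)^2)\Big]+\frac{\eta^2}{2}\int w^n\beta_n(\rho^2)\,du+\ell\alpha\,\beta_{-1}(a). \tag{19}$$

The constant is identified by setting $\rho=1$ and integrating $\int\varphi\ddot\varphi\,du$ by parts. With $\mathcal V=c\int w^{\eta-1}(\rho^{2\eta-2}-1)\,du$, we arrive at

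$$f_{\rm DD}=\frac{2\eta(\Lambda w_0)^\nu}{\Gamma(\nu/\eta)\sqrt{4\pi\Lambda^{2-\eta}\alpha}}\;e^{-Ns+cI_{\eta-1}}\,\mathcal J, \tag{20}$$

$$\mathcal J=\int_0^\infty d\rho_0\,\rho_0^{2\nu-1}\left\langle a^{-1/2}e^{-N\mathcal B+\mathcal V}\right\rangle_{\mathbb P_1,\ \rho(0)=\rho_0}. \tag{21}$$

For $\eta\ge1$ every term in (19) is non-negative, by convexity.

Fix $0<\delta<1/4$ and define the tube $\mathcal T=\{\sup_u|\rho(u)-1|\le\delta\}$. For $\eta<1$ the drift is singular at the origin. Stopping at the boundary of the tube shows that (20) and (21) still hold for the contribution of $\mathcal T$.

Appendix A establishes three facts for all $\eta>0$.

(i) The Gaussian approximation $\mathcal J_0$ of (21) satisfies

$$\mathcal J_0\sim\sqrt{\frac{2\pi}{N\Delta}},\qquad \Delta=\frac{4\eta^2I_0(1-b)^2(\ln\zeta)'}{1-nb}. \tag{22}$$

(ii) The contribution of paths outside $\mathcal T$ to $f_{\rm DD}$ is negligible compared with the right hand side of (16).

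(iii) The contribution of $\mathcal T$ to $\mathcal J$ is $\mathcal J_0[1+O(\delta)+o(1)]$.

Since $\delta$ is arbitrary, inserting (22) into (20) proves (16).

### 4.4. The Gamma distribution

For $\eta=1$ put $b=\sin^2\vartheta$. Then $t=I_0=2\vartheta\tan\vartheta$, $I_1=t/2+b$ and $(\ln\zeta)'=I_1/[b(1-b)]$. Formula (16) becomes

$$f_{\rm DD}\sim\frac{e^{\nu t}}{\Gamma(\nu)}\left(\frac{\sqrt2\sin\vartheta\cos^2\vartheta}{t+2\sin^2\vartheta}\right)^{\nu}|x|^{\nu-1}\exp\left(-\frac{|x|}{\sqrt2\sin\vartheta}\right). \tag{23}$$

The decay rate and the power of $|x|$ agree with those obtained from the exact characteristic function in [8]. Equation (23) also confirms the form anticipated there for non-integer $\nu$.

## 5. Comparison of the two models

### 5.1. Short time regime

From (5), (13) and (14), the following quantities are analytic functions of $b$ alone:

$$\left(\frac{\Lambda_0}{\Lambda}\right)^{\eta+1}=\frac{\xi^2}{4\eta I_0}=1+(\eta-1)b+O(b^2),\qquad \varepsilon_0=\frac{2b}\eta+O(b^2),$$

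$$s=1+\eta+\eta\left(\eta-\tfrac13\right)b+O(b^2).$$

Consequently $\Lambda^\eta s=\Lambda_0^\eta\Phi(\varepsilon_0)$, where $\Phi$ is analytic at zero and

$$\Phi(\varepsilon_0)=\sum_{j\ge0}\Phi_j\varepsilon_0^j=1+\eta+\frac{\eta^2}{3}\varepsilon_0+O(\varepsilon_0^2). \tag{24}$$

As $b\to0$ we have $(\ln\zeta)'\sim(\eta+1)/(2b)$, so the prefactors of (16) and (6) are asymptotically equal. For $x^2/t\to\infty$ with $\varepsilon_0\to0$ this gives

$$\frac{f_{\rm DD}}{f_{\rm ggBM}}\sim\exp\Big(-\Lambda_0^\eta\,[\Phi(\varepsilon_0)-1-\eta]\Big). \tag{25}$$

The comparison of the models is therefore controlled by

$$q=\varepsilon_0\Lambda_0^\eta=t\left(\frac{x^2}{4\eta t}\right)^{(2\eta-1)/(\eta+1)}.$$

This leads to our second result. *For all $\nu,\eta>0$,*

$$\frac{f_{\rm DD}(x,t)}{f_{\rm ggBM}(x,t)}-e^{-\eta^2q/3}\longrightarrow0 \tag{26}$$

*in each of two limits: as $x^2/t\to\infty$, uniformly for $0<t\le T$; and as $t\to0$, uniformly for $|x|\ge\sqrt t$.*

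By passing to subsequences, it suffices to check three cases.

First, let $x^2/t\to\infty$ and $b\to0$. The exponent in (25) is $-\eta^2q[1+O(\varepsilon_0)]/3$, and (26) follows whether or not $q$ stays bounded.

Second, let $x^2/t\to\infty$ with $b$ bounded away from zero. Then $\eta\ge1$ and $q\to\infty$, so we must show that the ratio vanishes. Using $\dot\varphi^2+U'^2\ge2|\dot\varphi|U'$ in (9), together with $\alpha<\varepsilon$, we find

$$s\ge1+\frac{\xi^2}{4\alpha}>1+\frac{\xi^2}{4\varepsilon}\ge\min_{r>0}\left(r^\eta+\frac{\xi^2}{4\varepsilon r}\right)=(1+\eta)\left(\frac{\Lambda_0}{\Lambda}\right)^\eta.$$

The difference between the two ends is continuous in $b$. For large $\varepsilon$ it grows linearly, since $s\asymp\varepsilon$ and $(\Lambda_0/\Lambda)^{\eta+1}\asymp\varepsilon$. The leading exponents of (16) and (6) thus differ by at least a constant times $N(1+\varepsilon)$. The remaining factors contribute at most $e^{O(1+\varepsilon)}$ to the ratio, because $\Delta$ is bounded below (Appendix A.2). Hence the ratio tends to zero.

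Third, let $t\to0$ with $x^2/t\ge1$ bounded. Then $q\to0$ and $A/t\to D(0)$ almost surely. For $|y|$ in a compact subset of $(0,\infty)$, the function $G(y|a)$ is bounded and uniformly continuous for $a\ge0$. The ratio therefore tends to one, which completes the proof.

For $\eta\le1/2$, equation (26) strengthens the equivalence found in [9]: as $t\to0$ it holds with vanishing relative error on the whole range $|x|\ge\sqrt t$. For $\eta>1/2$ it holds on this range if and only if

$$|x|\ll t^{(\eta-2)/(4\eta-2)}. \tag{27}$$

When $\eta>2$, this window shrinks to zero as $t\to0$.

### 5.2. Far tails for $\eta<1$

At any fixed $t>0$, equation (26) gives

$$\lim_{|x|\to\infty}\frac{f_{\rm DD}(x,t)}{f_{\rm ggBM}(x,t)}=\begin{cases}1,&\eta<1/2,\\ e^{-t/12},&\eta=1/2,\\ 0,&\eta>1/2.\end{cases} \tag{28}$$

For $\eta<1/2$ the superstatistical tail, including its prefactor, is therefore correct at every fixed time, even beyond the correlation time. The reason is that the restoring force $U'$ vanishes at infinity.

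For all $\eta<1$ we have $\varepsilon_0\to0$ as $|x|\to\infty$, and only finitely many terms of (24) survive in (25):

$$f_{\rm DD}\sim f_{\rm ggBM}\exp\left(-\sum_{1\le j\le\eta/(1-\eta)}\Phi_j\,t^j\Lambda_0^{\eta-j(1-\eta)}\right). \tag{29}$$

The stretching exponent remains $2\eta/(\eta+1)$. A further correction enters at each of the values $\eta=1/2,\,2/3,\,3/4,\dots$

### 5.3. Far tails for $\eta>1$

Now $|x|\to\infty$ at fixed $t$ means $b\to1/n$. The optimal diffusivity stays on a plateau at $\Lambda$ for almost the whole observation time. Define the convergent integrals

$$J_p=\frac1\eta\int_{1-1/n}^1\frac{1-w^p}{\sqrt{w\beta_n(w)}}\,dw,\qquad K=\int_{1-1/n}^1\left(\sqrt{\frac{\mu}{w\beta_n(w)}}-\frac1{1-w}\right)dw.$$

The third result, derived from (16) in Appendix B, is explicit. *Let $\eta>1$, fix $t>0$, and let $\Lambda$ be the positive root of*

$$|x|=\eta\sqrt{2n}\,\big(t\Lambda^\eta-J_1\Lambda\big). \tag{30}$$

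*Then, as $|x|\to\infty$,*

$$f_{\rm DD}\sim\frac{C_{\nu,\eta}}{\sqrt t}\,\Lambda^{\nu-(\eta+1)/2}\exp\Big(-\eta^3t\Lambda^{2\eta-1}+\eta nJ_1\Lambda^\eta+(c-\eta\sqrt\mu)\,t\Lambda^{\eta-1}\Big), \tag{31}$$

$$C_{\nu,\eta}=\frac{2\sqrt2\,\mu^{5/4}}{\Gamma(\nu/\eta)\,n^{5/2}}\left(1-\frac1n\right)^{\nu-1}e^{K-cJ_{\eta-1}}.$$

To leading order,

$$\ln f_{\rm DD}(x,t)\sim-\eta^3t\left(\frac{|x|}{\eta\sqrt{4\eta-2}\;t}\right)^{2-1/\eta}. \tag{32}$$

The exponent $2-1/\eta$ exceeds the superstatistical one by $(\eta-1)/[\eta(\eta+1)]$. The dominant cost is that of holding the diffusivity at a high level against its restoring force, rather than that of drawing a high initial value. The crossover between the two exponents occurs at $|x|\asymp t^{-1/(\eta-1)}$ and is described by (16).

For $\eta=3/2$ we have $\beta_n=(1-w)^2$, and all constants are elementary. With $|x|=3t\Lambda^{3/2}-(4-2\sqrt2)\Lambda$,

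$$f_{\rm DD}\sim\frac{(4-2\sqrt2)^{1-2\nu}}{2^\nu\,\Gamma(2\nu/3)\sqrt t}\,\Lambda^{\nu-5/4}\exp\left(-\frac{27}8t\Lambda^2+(4-2\sqrt2)\Lambda^{3/2}+\frac34(2\nu-1)\,t\sqrt\Lambda\right). \tag{33}$$

The simulations in [9] used $\eta=1.3$, for which the two exponents are about $1.13$ and $1.23$. The window (27) is then $|x|\ll t^{-7/32}$, which at short times extends far beyond the typical displacement $\sqrt t$. There is thus no conflict with the agreement reported there.

## 6. Conclusions

We obtained the tails of the generalised Gamma DD model for all values of its parameters, with vanishing relative error and uniformly over bounded times. One formula, governed by the variable $t|x|^{\eta-1}$, contains the superstatistical tail, the exponential tail of the solvable Gamma case, and the new far tail for $\eta>1$.

The relation between DD and ggBM changes at two thresholds. Below $\eta=1/2$ the far tails coincide at every fixed time. Between $\eta=1/2$ and $\eta=1$ the models share a stretching exponent, but the ratio of their PDFs tends to zero. Above $\eta=1$ the exponents differ, so the limits $t\to0$ and $|x|\to\infty$ cannot be interchanged. Inferring $\eta$ from a measured tail exponent therefore requires knowing on which side of the crossover the data lie.

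Our results assume a stationary initial diffusivity and bounded $t$. We have not treated non-equilibrium initial conditions or joint limits with $t\to\infty$. In the first case the optimal path starts near the singular point $D=0$, and the prefactor would need a separate analysis.

## Appendix A. Computation of the fluctuation integral

### A.1. Orders of magnitude

It suffices to work along an arbitrary sequence with $t\le T$ and $x^2/t\to\infty$. The positive constants $C$ and $\kappa$ may change from line to line. They depend only on $\nu$, $\eta$ and $T$, except in A.3, where they may also depend on the small parameters fixed there.

The parameter $b$ stays away from $1$. Indeed $b<1/n$ for $\eta>1$, $I_0=t\le T$ for $\eta=1$, and $b\to0$ for $\eta<1$. Together with (14), this gives

$$w\asymp1,\qquad \alpha\asymp\varepsilon,\qquad b\asymp\min(1,\varepsilon),\qquad \ell\alpha\asymp1+\varepsilon.$$

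Hence $x^2/t=\Lambda^{\eta+1}\xi^2/\varepsilon\asymp\Lambda^{\eta+1}+t\Lambda^{2\eta}$, so $\Lambda\to\infty$. Since $\varepsilon/N=t/\Lambda$,

$$(1+\varepsilon)/N\to0. \tag{A.1}$$

Put $\rho=1+h$. The quadratic part of $\mathcal B$ is $\mathcal B_2/2$, where

$$\mathcal B_2(h)=m_0\big[h(0)^2+h(\varepsilon)^2\big]+\int mh^2du+8\ell\alpha\,\bar h^{\,2},$$

with $m_0=2\eta(\eta-1)w_0^\eta$ and $m=4\eta^2\mu w^n$.

Define $Q(k)=\int w\dot k^2du+\mathcal B_2(k)$. Let $\mathfrak m$ be the measure $du/\min(1,\varepsilon)$ plus unit masses at the two end points. Its total mass is $\asymp1+\varepsilon$. We claim that

$$\int\dot k^2du+\int k^2d\mathfrak m+\sup_uk^2\le C\,Q(k). \tag{A.2}$$

For $\eta>1$, both $m$ and $m_0$ are bounded below. The claim follows from the Sobolev inequality on intervals of length at most one.

For $\eta=1$, we have $\varepsilon\le T$ and $\sup|k-\bar k|^2\le T\int\dot k^2du$, while $\mathcal B_2$ controls $\bar k^2$.

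For $\eta<1$, we have $\varepsilon\to0$ and $\ell\alpha\to\eta$. The value of $\mathcal B_2$ on the constant function is therefore $\mathcal B_2(1)\to4\eta(\eta+1)>0$. Moreover $\mathcal B_2$ is uniformly bounded in the supremum norm, and $\sup|k-k(0)|^2\le\varepsilon\int\dot k^2du$. This proves the claim for small $\varepsilon$.

### A.2. Gaussian integral

Let $h$ be a Brownian motion with the clock $\int_0^udu'/(Nw)$, and define

$$\mathcal J_0=\int_{-\infty}^\infty dh(0)\,\big\langle e^{-N\mathcal B_2(h)/2}\big\rangle.$$

Take $\eta>1$, and first omit the term $8\ell\alpha\bar h^2$. Let $j$ solve

$$\frac{d}{du}(w\dot j)=mj,\qquad j(0)=1,\qquad w_0\dot j(0)=m_0.$$

Then $j^{-1/2}\exp[-Nw\dot jh^2/(2j)]$ solves the forward Feynman–Kac equation with initial value $e^{-Nm_0h^2/2}$. Integrating over $h(\varepsilon)$ gives $\sqrt{2\pi/(N\Delta_0)}$, where

$$\Delta_0=w_0\dot j(\varepsilon)+m_0j(\varepsilon)\ge2m_0.$$

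The omitted term is the square of a single Gaussian variable. Restoring it replaces $\Delta_0$ by

$$\Delta=\Delta_0\left(1+\frac{8\ell}{\alpha}\int wv\,du\right)\ge\Delta_0.$$

Here $v$ solves $-\frac{d}{du}(w\dot v)+mv=w$, with $w\dot v=m_0v$ at $u=0$ and $w\dot v=-m_0v$ at $u=\varepsilon$.

Both factors can be read off from neighbouring paths. Let $z(u;\omega,\ell)$ solve the differential equation in (10) with $z(0)=\sqrt\omega$ and $\dot z(0)=U'(z(0))$. Let $\tau(\omega,\ell)$ be the time near $\varepsilon$ at which $\dot z+U'(z)$ vanishes. At this zero the $u$ derivative of $\dot z+U'(z)$ is $-2\ell z\ne0$, so $\tau$ is smooth.

The function $k_1=\varphi j/\varphi(0)$ solves the linearised equation with $k_1(0)=1$ and $\dot k_1(0)=U''(\varphi(0))$. Thus $k_1=\partial z/\partial z(0)$. Differentiating the condition that defines $\tau$, we obtain

$$\Delta_0=w_0\big[\dot k_1+U''(\varphi)k_1\big]_{u=\varepsilon}=4\ell w_0^2\left(\frac{\partial\tau}{\partial\omega}\right)_\ell.$$

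In particular $\partial\tau/\partial\omega\neq0$, so $\ell$ can be varied at fixed $\tau$. The function $k_2=(\partial z/\partial\ell)_\tau$ solves the linearised boundary value problem with source $2\varphi$, which gives $v=k_2/(2\varphi)$. With $\tilde\xi=2\sqrt\ell\int_0^\tau z^2du$ we find

$$1+\frac{8\ell}{\alpha}\int wv\,du=2\left(\frac{\partial\ln\tilde\xi}{\partial\ln\ell}\right)_\tau,\qquad \Delta=8\ell w_0\varepsilon\,\frac{\partial(\ln\tau,\ln\tilde\xi)}{\partial(\ln\omega,\ln\ell)}.$$

The neighbouring paths are $z(u)=\sqrt\theta\,\varphi(\theta^{\eta-1}u)$, with $\theta$ near $1$ and $b$ varying. For them

$$\tau=\theta^{1-\eta}I_0,\qquad \tilde\xi=\theta\xi(b),\qquad \omega=\theta(1-b),\qquad \ell=\theta^{2\eta-2}\frac{\eta^2}{2b}.$$

Therefore

$$\frac{\partial(\ln\tau,\ln\tilde\xi)}{\partial(\ln\theta,b)}=-(\ln\zeta)',\qquad \frac{\partial(\ln\omega,\ln\ell)}{\partial(\ln\theta,b)}=-\frac{1-nb}{b(1-b)}.$$

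Their quotient gives (22), as an equality. The case $\eta=1$ follows by letting $\eta\downarrow1$ at fixed $b$, since $Q$ remains coercive. This calculation applies to every $b\in(0,b_*)$. As $\Delta>0$, it also proves that $\zeta'>0$ for $\eta\ge1$.

For $\eta<1$, write $h=h(0)+\tilde h$ and integrate over $h(0)$. The result is $\sqrt{2\pi/[N\mathcal B_2(1)]}$ times the average of $\exp[O(N\sup\tilde h^2)]$. In law, $N\sup\tilde h^2$ is $O(\varepsilon)$ times the squared supremum of a standard Brownian motion on $[0,1]$, so this average tends to one. By (14), the expression for $\Delta$ in (22) has the same limit $4\eta(\eta+1)$ as $\mathcal B_2(1)$. This proves (i).

We also need a crude lower bound. Restrict the integral to $|h(0)|\le N^{-1/2}$ and $\sup|h-h(0)|\le N^{-1/2}$. The second event has probability at least $\kappa e^{-C\varepsilon}$, and on these paths $N\mathcal B_2\le C(1+\varepsilon)$. Hence

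$$\mathcal J_0\ge\kappa N^{-1/2}e^{-C\varepsilon}. \tag{A.3}$$

### A.3. Paths outside the tube

Under $\mathbb P_1$, Itô's formula shows that $\sqrt{\rho^2+(\delta/32)^2}$ has drift and quadratic variation rate $O(1/N)$, uniformly in $\rho$. Consider an interval starting at $u_0$ and of length at most $\max(1,T)$. For large $N$ and any value of $\rho(u_0)$, the exponential martingale inequality gives

$$\mathbb P_1\Big(\sup|\rho(u)-\rho(u_0)|\ge r\Big)\le2e^{-\kappa Nr^2},\qquad r\ge\delta/8. \tag{A.4}$$

For $\eta\ge1$ we have $a^{-1/2}\le Ce^{\beta_{-1}(a)}$ and $\mathcal V\le C(\varepsilon+\mathcal B)$. For large $N$ the integrand of (21) is therefore at most $Ce^{C\varepsilon}e^{-N\mathcal B/2}$.

*Case $\eta>1$.* The boundary term in (19) shows that initial values with $|\rho_0-1|>\delta/2$ contribute at most $Ce^{C\varepsilon-\kappa N}$.

For the other initial values, divide $[0,\varepsilon]$ into $\lceil\varepsilon\rceil$ equal blocks. By (A.4), except with probability $2\lceil\varepsilon\rceil e^{-\kappa N}$, the path stays within $\delta/4$ of its value at the start of each block. If such a path leaves $\mathcal T$, then $|\rho-1|>\delta/2$ throughout some block. This cannot be the first block, so there are at least two blocks, each of length at least $1/2$. The integral in (19) then gives $\mathcal B\ge\kappa$.

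The total contribution to $\mathcal J$ is at most $C(1+\varepsilon)e^{C\varepsilon-\kappa N}$. By (A.1) and (A.3) this is $o(\mathcal J_0)$.

*Case $\eta=1$.* Apply (A.4) on the whole interval with $r=\delta(1+\rho_0)/8$. The exceptional event has probability at most $2e^{-\kappa N(1+\rho_0)^2}$. Consider any other path that leaves $\mathcal T$.

If $\rho_0\le2$, then $\rho-1$ has constant sign and modulus above $\delta/4$, so $|a-1|\ge\delta/4$. If $\rho_0>2$, then $a\ge0.9\rho_0^2$. Since $\beta_{-1}(a)=(a-1)^2/a$, in both situations $\mathcal B\ge\kappa(1+\rho_0)^2$. Integration over $\rho_0$ gives $O(e^{-\kappa N})=o(\mathcal J_0)$.

*Case $\eta<1$.* Here we work directly with (4) and (8). We have $\varepsilon\to0$, $\varphi\to1$ uniformly, and $\xi^2/(4\varepsilon)\to\eta$. The right hand side of (16) is $|x|^{-1}e^{-[1+\eta+o(1)]N}$. For any $0<\gamma<\delta/4$,

$$G(x|A)\le C|x|^{-1}e^{-(1-\gamma)x^2/(4A)}.$$

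Choose $z_1$ with $z_1^{2\eta}=3+\eta$. The event $Z(0)>z_1$ has probability at most $e^{-(2+\eta)N}$ for large $N$, so it is negligible.

Now let $Z(0)\le z_1$. Until $Z$ has moved by $\gamma$, the process $\sqrt{Z^2+\gamma^2/16}$ has bounded drift and total quadratic variation at most $\varepsilon/N$. Such a move therefore has probability at most $2e^{-\kappa N/\varepsilon}$, which is also negligible.

A remaining path outside $\mathcal T$ has $|Z(0)-1|\ge\delta/2$ and

$$\frac{x^2}{4A}\ge N\,\frac{\eta+o(1)}{(Z(0)+\gamma)^2}.$$

The function $z^{2\eta}+\eta/z^2$ attains its minimum $1+\eta$ only at $z=1$. For sufficiently small $\gamma$, integration against the density of $Z(0)$ thus gives at most $C|x|^{-1}e^{-(1+\eta+\kappa)N}$. This completes the proof of (ii).

### A.4. Anharmonic corrections inside the tube

On $\mathcal T$, the density of the Bessel law with respect to the Brownian one, multiplied by $\rho_0^{2\nu-1}$, is

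$$[\rho(0)\rho(\varepsilon)]^{\nu-1/2}\exp\left(-\frac{(2\nu-1)(2\nu-3)}{8N}\int\frac{du}{w\rho^2}\right).$$

This factor and $a^{-1/2}$ are both $1+O(\delta)+o(1)$.

Let $\langle\cdot\rangle_0$ be the average over the normalised Gaussian measure of A.2. This measure is centred, and its squared Cameron–Martin norm is $NQ$. To prove (iii) it remains to show that

$$\big\langle e^{-R}\,\mathbf 1_{\mathcal T}\big\rangle_0\to1,\qquad R=N(\mathcal B-\mathcal B_2/2)-\mathcal V. \tag{A.5}$$

The variance of a linear functional $L$ is $\sup_kL(k)^2/[NQ(k)]$. Hence (A.2) gives

$$\langle h(u)^2\rangle_0\le C/N,\qquad \langle[h(u)-h(u')]^2\rangle_0\le C|u-u'|/N.$$

By Kolmogorov's continuity estimate, $\langle\sup h^2\rangle_0\le C/N$ on each block of length at most one. The probability of leaving $\mathcal T$ is thus at most $C(1+\varepsilon)/(N\delta^2)$, which tends to zero.

For $\sup|h|\le2\delta$, Taylor's formula applied to (19) gives three bounds:

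$$|R'(h)[k]|\le C\int\Big[N\big(h^2+\overline{h^2}\big)+1\Big]|k|\,d\mathfrak m,$$

$$|R''(h)[k,k]|\le C(N\delta+1)\int k^2d\mathfrak m,$$

$$|R(h)+R(-h)|\le C\int(Nh^4+h^2)\,d\mathfrak m.$$

For the non-local term we used $a-1=2\bar h+\overline{h^2}$, $\bar h^2\le\overline{h^2}$ and $\ell\alpha\,\overline{|k|}\le C\int|k|\,d\mathfrak m$.

Choose a smooth odd function $\chi$ with $\chi(y)=y$ for $|y|\le\delta$, $|\chi|\le2\delta$, $|\chi'|\le1$ and $|\chi''|\le C/\delta$. Set $\tilde R(h)=R(\chi\circ h)$, which equals $R$ on $\mathcal T$. By the chain rule and (A.2), for small fixed $\delta$ and large $N$,

$$|\tilde R''(h)[k,k]|\le C(N\delta+1/\delta)\int k^2d\mathfrak m\le\tfrac12NQ(k)\quad\text{for all }h. \tag{A.6}$$

Let $\|\nabla\tilde R\|$ be the norm of the gradient in the Cameron–Martin space. The first and third bounds, the symmetry $h\to-h$ and $\langle h(u)^4\rangle_0\le C/N^2$ yield

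$$\langle\|\nabla\tilde R\|^2\rangle_0+|\langle\tilde R\rangle_0|\le C(1+\varepsilon)/N\to0. \tag{A.7}$$

We now use the Bakry–Émery inequality [22] in the following form. Let $\pi_1\propto e^{-F}$ be a probability density on $\mathbb R^d$ with Hessian $F''\ge1/2$. Then every smooth positive probability density $\pi_0$ satisfies

$$\int\pi_0\ln\frac{\pi_0}{\pi_1}\le\int\pi_0\left|\nabla\ln\frac{\pi_0}{\pi_1}\right|^2.$$

Expand $h$ in an orthonormal basis for $NQ$ and keep the first $d$ terms. Take $\pi_0$ to be standard Gaussian and $\pi_1\propto e^{-\tilde R}\pi_0$. The Hessian condition holds by (A.6), and we obtain

$$\ln\langle e^{-\tilde R}\rangle_0\le-\langle\tilde R\rangle_0+\langle\|\nabla\tilde R\|^2\rangle_0.$$

The expansion converges uniformly almost surely. For fixed $N$, both $\tilde R$ and its gradient are bounded and continuous. The inequality therefore persists as $d\to\infty$, and by (A.7) the upper limit in (A.5) is at most one.

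Finally, the Gaussian Poincaré inequality $\mathrm{Var}\,\tilde R\le\langle\|\nabla\tilde R\|^2\rangle_0$ and (A.7) show that $\tilde R\to0$ in probability. Since $\mathcal T$ has probability tending to one, the lower limit in (A.5) is at least one. This proves (iii).

## Appendix B. Asymptotic form for $\eta>1$

Let $\lambda=1/b-n\downarrow0$ and $v=1-w$. Then

$$g_b=\beta_n(1-v)+\lambda v=(\mu v^2+\lambda v)[1+O(v)].$$

In $\eta I_0$ we subtract

$$\int_0^b\frac{dv}{\sqrt{\mu v^2+\lambda v}}=\frac{2}{\sqrt\mu}\,\mathrm{arsinh}\sqrt{\frac{\mu b}\lambda}.$$

The remaining integrand is bounded, so dominated convergence gives $\eta\sqrt\mu\,I_0=\ln[4\mu/(n\lambda)]+K+o(1)$. Equivalently,

$$\lambda\sim\frac{4\mu}{n}\exp\big(K-\eta\sqrt\mu\,\varepsilon\big). \tag{B.1}$$

The bound $v\,|g_b^{-1/2}-\beta_n^{-1/2}|\le C\min(1,\lambda/v)$ gives

$$I_p=\varepsilon-J_p+O(\lambda\varepsilon). \tag{B.2}$$

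Next we differentiate (12) with respect to $\lambda$. The moving end point contributes $O(1)$. Substituting $v=\lambda y$ in the integral, we find

$$\frac{dI_p}{d\lambda}\sim-\frac1{2\eta\lambda}\int_0^\infty\frac{dy}{\sqrt y\,(1+\mu y)^{3/2}}=-\frac1{\eta\sqrt\mu\,\lambda}.$$

Since $d\lambda/db\to-n^2$ and $1-nb\sim\lambda/n$, it follows that

$$(\ln\zeta)'\sim\frac{n^2}{\sqrt\mu\,\lambda\varepsilon},\qquad \frac{1-nb}{2I_0I_1(\ln\zeta)'}\sim\frac{\sqrt\mu\,\lambda^2}{2n^3\varepsilon}. \tag{B.3}$$

Inserting (B.2) into (13) gives

$$\xi=\eta\sqrt{2n}\,(\varepsilon-J_1)+O(\lambda\varepsilon),\qquad s=\eta^3\varepsilon-\eta nJ_1+O(\lambda\varepsilon). \tag{B.4}$$

At fixed $t$ we have $\varepsilon=t\Lambda^{\eta-1}$, so by (B.1) $\lambda$ decays faster than any power of $\Lambda$. The errors in (B.2) and (B.4) are therefore negligible even after multiplication by $\Lambda^\eta$. For the same reason $\Lambda$ may be replaced by the root of (30). Substituting (B.1)–(B.4) into (16) gives (31).

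## References

[1] Wang B, Anthony S M, Bae S C and Granick S 2009 *Proc. Natl Acad. Sci. USA* **106** 15160

[2] Wang B, Kuo J, Bae S C and Granick S 2012 *Nat. Mater.* **11** 481

[3] Beck C and Cohen E G D 2003 *Physica* A **322** 267

[4] Mura A and Pagnini G 2008 *J. Phys. A* **41** 285003

[5] Chubynsky M V and Slater G W 2014 *Phys. Rev. Lett.* **113** 098302

[6] Jain R and Sebastian K L 2016 *J. Phys. Chem.* B **120** 3988

[7] Chechkin A V, Seno F, Metzler R and Sokolov I M 2017 *Phys. Rev.* X **7** 021002

[8] Lanoiselée Y and Grebenkov D S 2018 *J. Phys. A* **51** 145602 (arXiv:1711.09588)

[9] Sposini V, Chechkin A V, Seno F, Pagnini G and Metzler R 2018 *New J. Phys.* **20** 043044 (arXiv:1811.09531)

[10] Waigh T A and Korabel N 2023 arXiv:2310.09950

[11] Gulisashvili A and Stein E M 2010 *Appl. Math. Optim.* **61** 287 (arXiv:0906.0392)

[12] Barkai E and Burov S 2020 *Phys. Rev. Lett.* **124** 060603; Hamdi O, Burov S and Barkai E 2026 arXiv:2606.24451

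[13] Guéneau M, Schorlepp T, Majumdar S N and Schehr G 2026 arXiv:2610.25072

[14] Nickelsen D and Touchette H 2018 *Phys. Rev. Lett.* **121** 090602; 2022 arXiv:2202.07348

[15] Bazhba M, Blanchet J, Laeven R J A and Zwart B 2022 arXiv:2202.10799

[16] Deuschel J-D, Friz P K, Jacquier A and Violante S 2013 arXiv:1305.6765

[17] Conforti G, De Marco S and Deuschel J-D 2014 arXiv:1404.4464

[18] Schilder M 1966 *Trans. Am. Math. Soc.* **125** 63

[19] Ben Arous G 1988 *Stochastics* **25** 125; Fatalov V R 2010 *Izv. Math.* **74** 189

[20] Pitman J and Yor M 1982 *Z. Wahrscheinlichkeitstheor. Verw. Geb.* **59** 425

[21] Gelfand I M and Yaglom A M 1960 *J. Math. Phys.* **1** 48

[22] Bakry D and Émery M 1985 *Séminaire de Probabilités XIX* (Lecture Notes in Mathematics vol 1123) (Berlin: Springer) p 177

[23] Dehaene G P 2019 arXiv:1904.02505; Kasprzak M J, Giordano R and Broderick T 2022 arXiv:2209.14992
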